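\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Anomalous spreading in a discrete prion dynamics model\\ and in its scaling limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract}
We determine, up to logarithms, how fast prions invade a one-dimensional stock of immobile monomers in the nucleated polymerization model, when the diffusivity of a polymer is inversely proportional to its length. Let $\ep$ be the parameter of the continuum limit. The linearized equation gives a Fisher--KPP speed that is bounded uniformly in $\ep$. We prove that the true front lies at distance $\min(t^{4/3},\ep^{-1/5}t)$ from the inoculum. Hence the linear prediction fails by an unbounded factor, the continuous model has no finite invasion speed, and the speed of the discrete model is set by its smallest polymers. The front is pushed by fragments produced far behind it, where the monomers are exhausted.

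\medskip
\noindent{\bf AMS Class. No.} 35B40, 35K57, 45K05, 92C45

\section*{Introduction}

In the model of Masel, Jansen and Nowak \cite{MJN}, infectious polymers lengthen by converting healthy monomers and multiply by breaking. Each bond breaks at rate $\beta$, monomers attach with rate constant $\tau$, and fragments shorter than $n_0\ge2$ dissolve. We add a space variable $z\in\R$ and let a polymer of size $i$ diffuse with coefficient $D/i$, the law of a free-draining chain or rod. The monomers are immobile, which idealizes the anchoring of the healthy protein to membranes. Synthesis and degradation are neglected. The concentrations $v$ of monomers and $u_i$ of polymers then satisfy
\begin{equation}\label{orig}
\left\{\begin{aligned}
\p_tv&=-\big(\tau v-n_0(n_0-1)\beta\big)\sum_{i\ge n_0}u_i,\\
\p_tu_i&=\frac Di\,\p_z^2u_i-\tau v(u_i-u_{i-1})-\beta(i-1)u_i+2\beta\sum_{j>i}u_j,\qquad i\ge n_0,
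\end{aligned}\right.
\end{equation}
with $u_{n_0-1}=0$. Initially $v$ equals a constant $v^0$ and the polymers occupy a bounded region.

Greer, Pujo-Menjouet and Webb \cite{GPW} proposed to treat the size as a continuous variable. In dimensionless form, and with diffusion, their model reads
\begin{equation}\label{cont}
\p_tV=-V\!\int_0^\infty\! U\ud x,\qquad
\p_tU+V\p_xU=\frac1x\,\p_z^2U-xU+2\int_x^\infty\! U\ud y .
\end{equation}
Without diffusion both models reduce to ordinary differential equations for a few moments, and their dynamics is well understood \cite{MJN,EPW}. Doumic, Goudon and Lepoutre \cite{DGL} derived the continuous model from the discrete one, for general coefficients and on bounded time intervals. They also raised the question of which model suits which experiment, and argued that the minimal size can usually be sent to zero.

For a spreading infection the main observable is the speed of the front. Spatial polymerization models have been studied by simulation and formal reduction \cite{Mat,Coh,FSKG}. In particular, Cohen et al.\ \cite{Coh} obtain a Fisher wave when transport is dominated by diffusion. The speed of such a wave is that of the equation linearized at the healthy state. This rule is a theorem for classical epidemic models with immobile susceptibles \cite{Kal,BRR}, also with an age of infection \cite{FRZ}. Size-dependent diffusion destroys the moment closure, and we know of no rigorous spreading result for \eqref{orig} or \eqref{cont}.

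\medskip
We show that the rule fails for these systems, and we find the law that replaces it. Put $\ep=(\beta/\tau v^0)^{1/2}$ and measure speeds in units of $\sqrt{D\beta}$. The linearized speed is at most $12$ for every small $\ep$. The true front is located, up to logarithms, at
\[
|z|\approx\min\big(t^{4/3},\ \ep^{-1/5}t\big).
\]

Here is a heuristic explanation. Suppose the front has speed $c$ at time $t$. Behind it polymers can no longer grow, but they keep breaking \cite{CDP}. Their number density is of order $t$, and fragments smaller than $\delta$ have density $t^2\delta$. Those with $\delta\approx t/(ct)^2$ diffuse fast enough to catch up with the front, and they arrive with density $P\approx t/c^2$. They share the monomers they find there. Each grows to size $1/P$ in time $1/P$, during which it moves a distance of order one. Thus $c\approx P$, that is, $c^3\approx t$. The acceleration stops when $\delta$ reaches the minimal size, which happens at $t\approx\ep^{-3/5}$.

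Accelerating fronts are known for other structured populations with unbounded motility, such as kinetic models \cite{BCN} and the cane toads equation \cite{BMR,BHR}. In these works the linearized equation already accelerates. Acceleration persists under a bistable reaction \cite{BH}, but it is again the motility that drives it. In \eqref{cont} the linearized equation has finite speed, and the acceleration is created by the exhaustion of the resource.

No comparison principle is available for the nonlinear system. We use the time-integrated density, as is classical for epidemic fronts (see \cite{BRR}), and test functions attached to the unknown front.

\medskip
Section \ref{s1} gives the basic properties of the equations. In Section \ref{s2} we rescale them and state the results. Section \ref{s3} proves the upper bound by weighted moment estimates. Section \ref{s4} proves the lower bound and passes to the continuum limit. Section \ref{s5} discusses the parameters and the scope of the results.

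\section{Basic properties of the equations}\label{s1}

The discrete system is well posed, by standard arguments given in Appendix \ref{aB}.

\begin{theorem}\label{exist}
Let $\tau v^0>n_0(n_0-1)\beta$. Let the $u_i^0\ge0$ be continuous and compactly supported, and zero for large $i$. Then \eqref{orig} has a unique global solution such that $\sum_i i^k\sup_z e^{k|z|}|u_i(t,z)|$ is locally bounded in time for every $k$. It is nonnegative.
\end{theorem}

Summing the equations gives the local mass balance
\[
\p_t\Big(v+\sum iu_i\Big)=D\,\p_z^2\sum u_i .
\]
Thus the flux of mass is given by the gradient of the number of polymers.

For the continuous system we follow \cite{DGL} and include the balance laws in the notion of solution.

\begin{definition}\label{def}
Let $U(t)$ be a weakly continuous family of finite nonnegative measures on $\{x>0,\ z\in\R\}$, with total number $n(t)=\iint U$ and finite mass $m(t)=\iint xU$. The pair $(U,V)$ is a monomer preserving weak solution of \eqref{cont} if:
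\begin{itemize}
\item the measure $\int_0^t\!\int_0^\infty U\ud x\ud s$ has a continuous density $S(t,z)$, and $V=e^{-S}$;
\item the equation for $U$ holds against test functions in $C_c^\infty((0,\infty)\times\R)$;
\item $m(t)=m(0)+\int(1-V(t,z))\ud z$ and $n(t)=n(0)+\int_0^tm(s)\ud s$.
\end{itemize}
\end{definition}

The last identity says that no polymer enters or leaves through $x=0$.

\section{Main result}\label{s2}

\subsection{Notations and rescaled equations}

We use the size and time scaling of \cite{DGL}, with $\ep=(\beta/\tau v^0)^{1/2}$. The units of time, length, monomer concentration and polymer concentration are $\ep/\beta$, $\ep(D/\beta)^{1/2}$, $v^0$ and $\ep^2v^0$. The size $x=\ep i$ ranges over $X=\{\ep i:i\ge n_0\}$. We set
\[
x_*=n_0\ep,\qquad v_*=n_0(n_0-1)\ep^2,\qquad
\nabla^\pm f(x)=\pm\frac{f(x\pm\ep)-f(x)}{\ep}.
\]
Integrals over sizes stand for sums: $\int f\ud x=\ep\sum_{x\in X}f(x)$. The number and mass densities and their totals are
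\[
P=\int u\ud x,\quad M=\int xu\ud x,\quad n(t)=\int P\ud z,\quad m(t)=\int M\ud z .
\]
System \eqref{orig} becomes
\begin{equation}\label{sys}
\p_tv=-(v-v_*)P,\qquad
\p_tu+v\nabla^-u=\frac1x\p_z^2u-(x-\ep)u+2\int_{y>x}u\ud y,
\end{equation}
with $u=0$ for $x<x_*$. For a fixed constant $K$, we assume that the data are continuous in $z$ and satisfy
\begin{equation}\label{data}
v(0,\cdot)=1,\qquad 0\le u^0\le K\,\one_{\{x\le K,\ |z|\le K\}},\qquad m(0)\ge1/K .
\end{equation}
We write $A\lesssim B$, or $A\le CB$, when the constant depends only on $n_0$ and $K$.

The weak form of \eqref{sys} is
\begin{equation}\label{weak}
\frac{\ud}{\ud t}\iint\Phi u=\iint(\mathcal L\Phi+\mathcal F\Phi)\,u,
\end{equation}
where
\[
\mathcal L=\p_t+\frac1x\p_z^2+v\nabla^+,\qquad
\mathcal F\Phi=2\int_{y<x}\Phi\ud y-(x-\ep)\Phi .
\]
By Theorem \ref{exist}, $\Phi$ may grow polynomially in $x$ and exponentially in $z$. It may also have corners in $z$, which contribute Dirac masses to $\p_z^2\Phi$. Since $\mathcal F1=x-(2n_0-1)\ep$ and $\mathcal Fx=-v_*$, we have
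\begin{equation}\label{bal}
n'=m-(2n_0-1)\ep n,\qquad \p_tM=\p_z^2P+wP,\qquad\text{where } w:=v-v_* .
\end{equation}
Let $S(t,z)=\int_0^tP(s,z)\ud s$. Integration in time gives
\begin{equation}\label{key}
w=(1-v_*)e^{-S},\qquad M=M^0+\p_z^2S+1-v .
\end{equation}
In particular $0<w\le v\le1$, $w$ is nonincreasing in time, $1-v\le S$, and $m(t)=m(0)+\int(1-v)\ud z$.

\subsection{The linear prediction}

\begin{proposition}\label{lin}
Let $u$ solve the second equation of \eqref{sys} with $v$ replaced by $1$, and with data \eqref{data}. Then $\int_{|z|\ge r}(P+M)\ud z\lesssim e^{6t-r/2}$.
\end{proposition}

The Fisher--KPP speed is therefore at most $12$, whatever $\ep$.

\subsection{Main results}

\begin{theorem}\label{main}
Assume \eqref{data}. There exist $\ep_0,t_*,C>0$, depending only on $n_0$ and $K$, with the following property. For $\ep\le\ep_0$ and $t\ge t_*$, set
\[
N=\min(t,\ep^{-3/5}),\qquad R=tN^{1/3}=\min(t^{4/3},\ep^{-1/5}t).
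\]
Then the solution of \eqref{sys} satisfies:
\begin{itemize}
\item[i)] $\displaystyle\int_{|z|>CR\log N}(M+1-v)(t,z)\ud z\le e^{-t}$;
\item[ii)] the mean value of $v(t,\cdot)$ over $\{|z|\le R(\log N)^{-7}\}$ is at most $1/N$;
\item[iii)] $R(\log N)^{-7}\le m(t)\le CR\log N$.
\end{itemize}
\end{theorem}

For fixed $\ep$, the lower and upper limits of $m(t)/t$ as $t\to\infty$ thus both equal $\ep^{-1/5}$, up to powers of $\log(1/\ep)$.

\begin{theorem}\label{limit}
Let $\ep\to0$ along a sequence, with data satisfying \eqref{data} for a fixed $K$. Along a subsequence, and locally uniformly in time, $v^\ep$ converges locally uniformly to some $V$, and the measures $\ep\sum_{x\in X}u^\ep(t,z,x)\,\delta_x\otimes\ud z$ converge weakly to some $U(t)$. Every such limit is a monomer preserving weak solution of \eqref{cont}. It satisfies i)--iii) with $N=t$ and $R=t^{4/3}$.
\end{theorem}

\section{Moment estimates}\label{s3}

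Since $x+\ep\le3x/2$ on $X$, we have, for $0<k<1$,
\begin{equation}\label{neg}
\nabla^+x^{-k}\le-k(2/3)^{1+k}x^{-k-1},\qquad \int_{y\le x}y^{-k}\ud y\le\frac{x^{1-k}}{1-k}.
\end{equation}

\noindent{\bf Proof of Proposition \ref{lin}.}
Take $\Phi=e^{\pm z/2}(x^{-1/2}+x)$. As $\frac12(2/3)^{3/2}>\frac14$, \eqref{neg} gives
\[
(\mathcal L+\mathcal F)\Phi\le e^{\pm z/2}\big(\tfrac54+4x^{1/2}\big)\le6\Phi .
\]
We conclude by \eqref{weak} and Gronwall's lemma. \qed

We return to the nonlinear system. Fix $T$ such that $N=\min(T,\ep^{-3/5})$ is large, and set, in this section,
\[
\ell=\log N,\qquad k=1/\ell,\qquad q=\sqrt k/2,\qquad c=N^{1/3}\ell .
\]
We first build a barrier ahead of which the monomers are nearly intact. By \eqref{bal}, the moment $Y(t)=\int Me^{qz}\ud z$ satisfies $0\le Y'\le2\int Pe^{qz}\ud z$. Define $B$ by
\[
B'=qcB+Y'/q,\qquad B(0)=\max(1,Y(0)/q),
\]
and put $b=q^{-1}\log B$ and $\xi=z-b(t)$. Then $Y\le qB$, $0\le b(0)\lesssim\ell$, and
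\begin{equation}\label{bprime}
c\le b'\le c+\frac2{q^2}\int Pe^{q\xi}\ud z .
\end{equation}
By \eqref{key} we have $\p_z^2S\le M$. Hence $S(t,z)\le\int(z'-z)_+M\ud z'\le Ye^{-qz}/(eq)$, and therefore
\begin{equation}\label{ahead}
\int Me^{q\xi}\ud z\le q,\qquad 1-v\le S\le e^{-1-q\xi}.
\end{equation}
In particular $v\ge1/2$ for $\xi\ge0$.

\begin{lemma}\label{upper}
If $N$ is large enough, then $b(T)\lesssim cT$ and $m(T)\lesssim cT$.
\end{lemma}

\proof
Write $m=m(T)$. For $0<p\le q$, let $\omega_p(\xi)=e^{p\xi}$ if $\xi\le0$ and $\omega_p(\xi)=e^{q\xi}$ if $\xi\ge0$. Define
\[
J(p)=\int_0^T\!\!\int P\omega_p\ud z\ud t,\qquad J_1(p)=\int_0^T\!\!\int M\omega_p\ud z\ud t .
\]
By \eqref{bprime}, we need to estimate $J(q)$.

\smallskip
\emph{Step 1: a test function.} Let $r=r(x)=\min(p,cx/2)$ and
\[
\Gamma(x,\xi)=x^{-k}\times\begin{cases}3e^{r\xi}-(r/p)e^{p\xi},&\xi\le0,\\ (3-r/p)\cosh(q\xi),&\xi\ge0.\end{cases}
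\]
This function is positive, nondecreasing in $\xi$ and decreasing in $x$. Its corner at $\xi=0$ is concave. For $\xi<0$ we use $b'\ge c$ and $r/x\le c/2$ to get
\[
x^k\mathcal L\Gamma\le3\Big(\frac{r^2}x-cr\Big)e^{r\xi}+\Big(cr-\frac{rp}x\Big)e^{p\xi}
\le-\Big(\frac{cr}2+\frac{rp}x\Big)e^{p\xi}\le-\frac{cp}2e^{p\xi}.
\]
For $\xi>0$, \eqref{neg} and $v\ge1/2$ give $v\nabla^+\Gamma\le-k\Gamma/(4x)=-x^{-1}\p_z^2\Gamma$. Hence $x^k\mathcal L\Gamma\le-2cq\sinh(q\xi)$ there.

The same computation applies to $\Gamma(x,\xi-1/q)$. The sum $\Theta=\Gamma(x,\xi)+\Gamma(x,\xi-1/q)$ therefore satisfies
\[
-\mathcal L\Theta\gtrsim cp\,x^{-k}\omega_p,\qquad \Theta\le6x^{-k}\omega_{r(x)} .
\]

\emph{Step 2: fragmentation.} Let $p_0=1/(cN)$ and $y_0=2p_0/c$, and note that $y_0^{-k}\lesssim1$. For $p_0\le p\le q$,
\[
\mathcal F\Theta\le2\int_{y<x}\Theta\ud y\lesssim x\,\omega_p+\int_{y\le2q/c}y^{-k}\omega_{cy/2}\ud y .
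\]
Insert $\Theta$ in \eqref{weak}. Using $1\le e\,x^{-k}+x/N$ and $cp\le N$, we obtain
\begin{equation}\label{Jp}
cp\,J(p)\lesssim1+J_1(p)+\mathcal I,\qquad \mathcal I:=\int_{y\le2q/c}y^{-k}J(cy/2)\ud y .
\end{equation}

Let $A=\sup_{p_0\le p\le q}pJ(p)$, which is finite. The sizes $y\ge y_0$ contribute at most $C\ell A/c$ to $\mathcal I$. If $T>\ep^{-3/5}$, then $y_0=2\ep/\ell^2<x_*$ and there are no other sizes. Otherwise $T=N$. In that case $\omega_p\le1+\omega_q$ and $n\lesssim Tm$ give $J(p)\lesssim N^2m+A/q$ for every $p$. The sizes $y<y_0$ then contribute at most $Cy_0(N^2m+A/q)$. In both cases,
\begin{equation}\label{I}
\mathcal I\lesssim\frac{\ell A}c+\frac{Nm}{c^2}.
\end{equation}

\emph{Step 3: mass.} Test the equation for $M$ in \eqref{bal} with $\min(1,e^{p\xi})$, whose corner is concave. Since $\int_0^T\!\int wP=m-m(0)$, we get
\[
cp\int_0^T\!\!\int_{\xi<0}Me^{p\xi}\le m+p^2J(p).
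\]
With \eqref{ahead}, this yields $J_1(p)\le T+Nm+A/c$ for $p\ge p_0$. Now \eqref{Jp} and \eqref{I} give $cA\lesssim T+Nm+\ell A/c$, so that $A\lesssim(T+Nm)/c$.

We apply \eqref{Jp} once more, with $p=q$. Here $J_1(q)\le T$ by \eqref{ahead}, so
\[
cq\,J(q)\lesssim T+\ell Nm/c^2 .
\]
By \eqref{bprime},
\[
b(T)\lesssim cT+\ell^{5/2}Nm/c^3=cT+\ell^{-1/2}m .
\]
The same bound holds for the barrier $\bar b$ of the solution reflected in $z$. By \eqref{ahead}, $m\le m(0)+b(T)+\bar b(T)+2/q$. For large $N$ the term $\ell^{-1/2}m$ is absorbed, and the lemma follows. \qed

Lemma \ref{upper} is the upper bound in Theorem \ref{main} iii). By \eqref{ahead}, the integral of $M+1-v$ over $\{z\ge b(T)+cT\}$ is at most $(q+1/q)e^{-qcT}\le e^{-T}/2$. Together with its mirror image, this proves i).

\section{Small polymers and the lower bound}\label{s4}

Let $L_*=x_*^{-4/5}$. The main step shows that an exhausted zone of length $12L$ gains a further length $L$ in a time of about $L^{3/4}$.

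\begin{proposition}\label{step}
There is a constant $L_{\min}$, depending only on $n_0$, with the following property. Let $L_{\min}\le L\le L_*$, $\ell=\log L$, $T=L^{3/4}\ell^5$, $t_0\ge0$ and $y\in\R$. Assume that
\[
\int_{y-12L}^{y}w(t_0,z)\ud z\le\ell^3,
\]
and that either $L=L_*$ or $m(t_0+T)\le L^{10}$. Then
\[
\int_y^{y+L}w(t_0+T,z)\ud z\le10\ell .
\]
\end{proposition}

We translate so that $y=0$ and argue by contradiction, with $L$ large. If the conclusion fails, then for $t\in[t_0,t_0+T]$ and $0<\theta\le10\ell$ there is a unique $Z_\theta(t)\in(0,L)$ such that
\[
\int_0^{Z_\theta(t)}w(t,z)\ud z=\theta .
\]
Each $Z_\theta$ is of class $C^1$ and nondecreasing. Since $w\le1$, we have $Z_{\theta+1}\ge Z_\theta+1$. We write $Z=Z_{10\ell}$, and from now on $\xi=Z(t)-z$.

Let $\delta$ be the smallest element of $X$ with $\delta\ge L^{-5/4}$. Then
\[
x_*\le L^{-5/4}\le\delta\le2L^{-5/4},\qquad v_*\le L^{-5/2},
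\]
and $\delta=x_*$ when $L=L_*$. Put $P_\delta=\int_{x\ge\delta}u\ud x$ and $M_\delta=\int_{x\ge\delta}xu\ud x$.

\subsection{Number of polymers behind the front}

\begin{lemma}\label{number}
For $t\in[t_0+T/2,t_0+T]$ we have $\displaystyle\int_{-2L}^{Z_2(t)}P_\delta(t,z)\ud z\ge\sigma:=\frac{LT}{40}$.
\end{lemma}

\proof
There is a point $\zeta\in[0,Z_1(t)]$ with $w(t,\zeta)\ge1/L$. By \eqref{key}, $S(s,\zeta)\le\ell$ for all $s\le t$. Let $\varphi$ be the continuous function that vanishes outside $(-2L,\zeta+1)$, equals $1$ at $\zeta$, and solves $\varphi''=\varphi/L^2$ on $(-2L,\zeta)$ and on $(\zeta,\zeta+1)$. Then $0\le\varphi\le1$, and
\[
\varphi''\ge L^{-2}\varphi-2\,\mathrm{Dirac}_\zeta,\qquad
\int_{-2L}^0\varphi\ud z\ge\frac{\cosh2-1}{\sinh3}L>0.27L .
\]
Let $\mathcal M(s)=\int\varphi M\ud z$ for $s\in[t_0,t]$. By \eqref{key} and the assumption on $w(t_0,\cdot)$,
\begin{align*}
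\mathcal M(s)&\ge L^{-2}\!\int\varphi S\ud z-2\ell+0.27(1-v_*)L-\ell^3\\
&\ge\frac L4+L^{-2}\int_{t_0}^s\!\!\int\varphi P\ud z\ud s' .
\end{align*}

Let $E$ be the set of $s\in[t_0,t]$ at which $\int\varphi M_\delta<\mathcal M/2$. It is empty if $\delta=x_*$. Otherwise $\mathcal M\le m\le L^{10}$, and on $E$ we have $\int\varphi P\ge\mathcal M/(2\delta)$. The last inequality and Gronwall's argument give
\[
L^{10}\ge\mathcal M(t)\ge\frac L4\exp\Big(\frac{|E|}{2\delta L^2}\Big).
\]
Hence $|E|\le20\,\delta L^2\ell\le T/4$. Outside $E$ we have $\int\varphi M_\delta\ge L/8$.

Now take $\Phi=\varphi(z)\one_{x\ge\delta}$ in \eqref{weak}. We have $\nabla^+\Phi\ge0$ and $\mathcal F\Phi\ge(x-2\delta)\Phi$. So $\mathcal N=\int\varphi P_\delta\ud z$ satisfies
\[
\mathcal N'\ge\int\varphi M_\delta\ud z-2\delta\mathcal N-\frac2\delta P(s,\zeta).
\]
Integrating over $[t_0,t]$ gives $\mathcal N(t)\ge e^{-2\delta T}LT/32-2\ell/\delta\ge LT/40$. Finally, $\zeta+1\le Z_2(t)$. \qed

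\subsection{A tagged population of fragments}

Let
\[
\lambda=\delta L,\qquad a=\frac1{72\,\delta L^2},\qquad T_1=\frac5a\lesssim L^{3/4}.
\]
The interval $[t_0+T/2,t_0+T]$ contains at least $\ell^5/C$ disjoint intervals of length $T_1$. Since $0<Z<L$, one of them, say $[t_1,t_1+T_1]$, satisfies
\begin{equation}\label{slow}
Z(t_1+T_1)-Z(t_1)\lesssim L\ell^{-5}.
\end{equation}
We work on this time interval.

Let $I=X\cap[\delta-\delta/\ell,\delta]$ and $|I|=\int_I\ud x$. Counting lattice points shows that $|I|\ge\delta/\ell$ as soon as $\ell\ge2n_0$. By Lemma \ref{number}, we can multiply $P_\delta\one_{[-2L,Z_2(t)]}$ by a function of $t$ to obtain a function $\psi$ with
\[
0\le\psi\le P_\delta,\qquad \int\psi(t,z)\ud z=\sigma\le L^2 .
\]
We follow the fragments created by this source. Let $f$ solve
\begin{equation}\label{tag}
\p_tf+v\nabla^-f-\frac1x\p_z^2f+2xf=\psi(t,z)\one_I(x),\qquad f(t_1)=0 .
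\end{equation}
This system is triangular in $x$, so the maximum principle applies to it by induction on $x$. The function $f$ vanishes for $x<\min I$, and in particular for $x<\delta/2$. The left side of \eqref{tag}, evaluated on $u$, is at least $2\int_{y\ge x}u\ud y\ge\psi\one_I$. Hence
\begin{equation}\label{fu}
0\le f\le u,\qquad \iint f\ud x\ud z\le\sigma|I|T_1 .
\end{equation}

The next lemma says that the tagged fragments cannot cross the front, and that they cannot concentrate just behind it.

\begin{lemma}\label{point}
For $t\in[t_1,t_1+T_1]$ and $x\le1$,
\[
f\le L^{-6}\quad\text{if }\xi\le1,\qquad\qquad f\lesssim\sigma\delta\ell\,\xi\quad\text{if }\xi\ge1 .
\]
\end{lemma}

\proof
Fix $t$ and consider times $s\in[t_1,t]$. Lemma \ref{kernel} in the Appendix, with $Z^*=\infty$, gives $f\lesssim1+\sigma\lambda$. So $f\le L^2$.

Let $\rho$ be the positive decaying solution of $\rho''=w(t,\cdot)\rho$ on $[Z_2(t),\infty)$ with $\rho(Z_2(t))=1$. The function $r=-\rho'/\rho\ge0$ solves $r'=r^2-w$. It cannot exceed $1$, for it would then blow up. Thus $r\ge r^2=w+r'$, and
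\[
\rho(z)\le\exp\Big(1-\int_{Z_2(t)}^zw(t,z')\ud z'\Big).
\]
For $s\le t$ and $z>Z_2(t)$, the source $\psi$ vanishes and $v(s,z)\ge w(t,z)$. So $x\rho(z)$ is a supersolution of \eqref{tag} in that region, and $f\le(2L^2/\delta)\,x\rho$ there. If $z\ge Z(t)-1$, the integral of $w$ above is at least $10\ell-3$. This gives
\[
f(s,z,x)\le L^{-6}\qquad\text{for } s\le t,\quad z\ge Z(t)-1,\quad x\le1 .
\]
We may now apply Lemma \ref{kernel} with $Z^*=Z(t)$. Since $\sigma\delta\ge1$, it gives the second bound. \qed

\noindent{\bf Proof of Proposition \ref{step}.}
We count the tagged fragments that are still small enough to reach the front. Let $g(\eta)=(1-\eta/6)_+^2$. For $x\le1$ set
\[
h=g(x\xi/\lambda)\quad\text{if }\xi\ge0,\qquad\qquad h=(1+\xi)_+\quad\text{if }\xi\le0,
\]
and set $h=0$ for $x>1$. Then $H(t)=\iint hf$ satisfies
\[
H'=\iint(\mathcal Lh-2xh)f+\iint h\psi\one_I .
\]
On the support of $\psi\one_I$ we have $0\le x\xi/\lambda\le3$. So the last integral is at least $\kappa:=\sigma|I|/4$.

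In the strip $|\xi|\le1$ we have $f\le L^{-6}$ and $x\ge\delta/2$. The contribution of this strip to $\iint(\mathcal Lh-2xh-ah)f$, including the corner at $\xi=0$ and the cutoff at $x=1$, is therefore at least $-e_1$, with
\[
e_1=CL^{-4}(1+Z').
\]

Outside the strip, only the set $\mathcal D=\{\xi>1,\ x\ge\delta/2,\ x\xi<6\lambda\}$ contributes. It lies in $\{z\ge-12L,\ x<1/2\}$, and on it
\[
\frac1x\p_z^2h=\frac x{18\lambda^2},\qquad
|\p_th|\le\frac{xZ'}{3\lambda},\qquad
|\nabla^+h|\le\frac\xi{3\lambda}\le\frac2x .
\]
Since $\lambda$ and $v_*L^2$ are small, we have $2xh+2v_*/x\le x/(36\lambda^2)$ on $\mathcal D$. Moreover $x/(36\lambda^2)\ge a\ge ah$. Writing $v=v_*+w$ and using $f\le u$, we obtain
\begin{equation}\label{H}
H'\ge aH+\kappa-e_1-e_2-e_3,
\end{equation}
where
\[
e_2=\frac{Z'}{3\lambda}\iint_{\mathcal D}xf,\qquad
e_3=\frac1{3\lambda}\int_{-12L}^{Z}\xi\,wP\ud z .
\]
The term $e_2$ accounts for fragments left behind by the motion of the front. The term $e_3$ accounts for fragments slowed down by the monomers that remain behind it.

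Let $\Xi=\sigma\delta^2L^2$. Then $\kappa/a\ge18\,\Xi/\ell$ and $\Xi\ge\ell^5/(40\delta)$. All time integrals below are over $[t_1,t_1+T_1]$. Clearly $\int e_1\lesssim L^{-3}$. Next, by Lemma \ref{point},
\[
e_2\lesssim\frac{Z'\sigma\delta\ell}\lambda\int_{\delta/2\le x\le1}x\Big(\frac\lambda x\Big)^2\ud x\lesssim Z'\sigma\delta\lambda\ell^2 .
\]
So $\int e_2\lesssim\Xi\ell^{-3}$ by \eqref{slow}.

For $e_3$ we use $\Psi(t)=\int_{-12L}^{Z}\xi w\ud z$. Since $\p_tw=-wP$,
\[
\Psi'=Z'\int_{-12L}^Zw\ud z-\int_{-12L}^Z\xi\,wP\ud z .
\]
At all times $\int_{-12L}^Zw\le2\ell^3$. Hence $\Psi(t_1)\le26L\ell^3$, and
\[
\int e_3\lesssim L\ell^3/\lambda=\ell^3/\delta\lesssim\Xi\ell^{-2}.
\]

For large $L$ we conclude that $\int(e_1+e_2+e_3)\le\kappa/(2a)$. As $H(t_1)=0$ and $aT_1=5$, inequality \eqref{H} gives
\[
H(t_1+T_1)\ge e^5\Big(1-e^{-5}-\frac12\Big)\frac\kappa a>70\,\frac\kappa a .
\]
But $h\le1$, so \eqref{fu} gives $H\le\sigma|I|T_1=20\kappa/a$. This is a contradiction. \qed

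\subsection{Proofs of the main results}

\noindent{\bf End of the proof of Theorem \ref{main}.}
It remains to prove ii). The lower bound in iii) follows from it, because $m\ge\int(1-v)\ud z$.

\smallskip
\emph{A first exhausted zone.} Let $L_0\ge L_{\min}$ be a large constant and $s_0=L_0^4$. Take $\ep_0$ so small that $L_0\le L_*$, $s_0\le\ep^{-3/5}$ and $2n_0\ep s_0\le1$. By \eqref{bal}, $n(s)\gtrsim s$ on $[0,s_0]$. Hence $\int S(s_0,z)\ud z\gtrsim s_0^2$. On the other hand, \eqref{ahead} and Lemma \ref{upper} give
\[
\int S(s_0,z)\ud z\lesssim\big(1+\max S(s_0,\cdot)\big)\,s_0^{4/3}\log s_0 .
\]
So $\max S(s_0,\cdot)\gtrsim L_0^{5/2}$. By \eqref{ahead} again, the maximum is attained at a point $y_0$ with $|y_0|\lesssim s_0^2$. By \eqref{key} we have $\p_z^2S\ge-C$. Therefore $S(s_0,z)\ge L_0$ for $|z-y_0|\le12L_0$, and the integral of $w(s_0,\cdot)$ over this interval is at most $1$.

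\smallskip
\emph{Iteration.} Define
\[
L_j=\min\Big(L_*,\ L_0+\frac{y_j-y_0}{12}\Big),\quad
y_{j+1}=y_j+L_j,\quad
s_{j+1}=s_j+L_j^{3/4}(\log L_j)^5 .
\]
The $L_j$ grow geometrically, with ratio $13/12$, until they reach $L_*$. We claim that for all $j$,
\begin{equation}\label{ind}
\int_{y_j}^{y_{j+1}}w(s_{j+1},z)\ud z\le10\log L_j .
\end{equation}
Suppose that this holds for the indices below $j$. The interval $[y_j-12L_j,y_j]$ is covered by the first zone and by at most $C\log L_j$ of the earlier intervals. The integral of $w(s_j,\cdot)$ over it is thus at most $C(\log L_j)^2\le(\log L_j)^3$. If $L_j<L_*$, then $s_{j+1}\le2L_j^4$, and Lemma \ref{upper} gives $m(s_{j+1})\le L_j^{10}$. So Proposition \ref{step} applies and proves \eqref{ind}.

\smallskip
\emph{Conclusion.} Let $t\ge t_*\ge s_0+s_1$ and $\Lambda=\log N$. Let $J\ge1$ be the largest index with $s_J\le t$, and put $Y=y_J-y_0$. For $j<J$ we have $L_j\le\min(t^{4/3},L_*)\le N^{4/3}$. Hence $\log L_j\lesssim\Lambda$ for all $j\le J$. From the growth of the $L_j$ we get
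\[
\frac t2\le s_{J+1}-s_0\lesssim\Lambda^5\sum_{j\le J}L_j^{3/4}\lesssim\Lambda^5\,Y\min(Y,L_*)^{-1/4}.
\]
Since $L_*\gtrsim N^{4/3}$, this gives $Y\gtrsim R\Lambda^{-20/3}$.

The same construction works to the left of $y_0$. Let $R_-=R\Lambda^{-7}$, and take $t_*$ large and $\ep_0$ small. Then $[-R_-,R_-]$ is covered by at most $C(\Lambda+R_-/L_*)$ intervals, on each of which the integral of $w(t,\cdot)$ is at most $C\Lambda$. The mean value of $v$ over $[-R_-,R_-]$ is therefore at most
\[
v_*+\frac{C\Lambda^2}{R_-}+\frac{C\Lambda}{L_*}\le C\Lambda^9N^{-4/3}\le\frac1N .
\]
This proves ii). \qed

\noindent{\bf Proof of Theorem \ref{limit}.}
We follow the compactness method of \cite{DGL}. Fix $T\ge t_*$. All bounds below are uniform in $\ep$ and in $t\le T$.

Since $m'\le n$ and $n'\le m$, both $m$ and $n$ are bounded. We have $\mathcal F(x^2)\le0$, $\mathcal F(x^{-1/2})\le4x^{1/2}$ and $\nabla^+x^{-1/2}\le0$. So \eqref{weak} bounds $\iint(x^{-1/2}+x^2)u^\ep$. By \eqref{ahead} and Lemma \ref{upper}, the tails in $z$ of $M^\ep$ and $S^\ep$ are exponentially small. It follows that the measures $(1+x)u^\ep(t)$ are tight on $(0,\infty)\times\R$.

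For $\Phi\in C_c^\infty((0,\infty)\times\R)$, the functions $t\mapsto\iint\Phi u^\ep$ are uniformly Lipschitz, by \eqref{weak}. By \eqref{key}, $|\p_zS^\ep|\le\|\p_z^2S^\ep\|_{L^1}\le2m$. Moreover $\|\p_tS^\ep\|_{L^1}=n$. So the $S^\ep$ are bounded and equicontinuous on $[0,T]\times\R$.

The Arzel\`a--Ascoli theorem and a diagonal argument give a subsequence along which $u^\ep\to U$, $S^\ep\to S$ and $v^\ep\to V=e^{-S}$. The function $(\mathcal L+\mathcal F)\Phi$ converges uniformly to
\[
x^{-1}\p_z^2\Phi+V\p_x\Phi+2\int_0^x\Phi\ud y-x\Phi .
\]
We can thus pass to the limit in \eqref{weak}. By tightness, we can also pass to the limit in the two balance laws and in i)--iii). \qed

\section{Discussion on the parameters}\label{s5}

\subsection{Orders of magnitude}

In the original variables, and up to logarithms, the front first moves like
\[
D^{1/2}\beta^{2/3}(\tau v^0)^{1/6}\,t^{4/3},
\]
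and it ends up with the speed
\[
\sqrt{D\beta}\,\big(\tau v^0/\beta\big)^{1/10}.
\]
Proposition \ref{lin} bounds the linear speed by $12\sqrt{D\beta}$, independently of the monomer concentration. The result is asymptotic. For the mean sizes $15$ to $1000$ quoted in \cite{DGL}, identified with $1/\ep$, the factor $\ep^{-1/5}$ lies roughly between $2$ and $4$. Our logarithmic losses are too large to give numerical values in that range.

\subsection{The minimal size}

Here $\ep n_0\to0$, which is the regime favoured in \cite{DGL}. On bounded time intervals the minimal size indeed disappears from the limit. It cannot be neglected when one computes the invasion speed. The discrete model follows the law $t^{4/3}$ of the continuous one until $t\approx\ep^{-3/5}$. After that time it is the cutoff at $x_*$ that keeps the speed finite.

\subsection{Questions left open}

We have not removed the logarithms, nor shown that $m(t)/t$ converges for fixed $\ep$. The proof uses the monotonicity of $v$ in time, so it covers neither monomer synthesis nor monomer diffusion.

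We expect the anomaly to survive monomer diffusion. Suppose that monomers have diffusivity $D$, which is $1/\ep$ after rescaling, and let $\varpi$ be the width of the front. The formal balances $P\approx c\varpi$, $P\varpi^2\approx1/\ep$ and $P\approx1/(\ep c^4)$ then suggest $c\approx\ep^{-1/7}$. This is only a conjecture.

\appendix
\section{Appendix}

\subsection{A bound for the tagged population}

The diffusivity in \eqref{tag} depends on the size, which changes at the unknown rate $v$. On the thin slice $I$ an exponential weight absorbs this dependence. We keep the notation of Section \ref{s4} and define the concave nondecreasing function
\[
\Omega(d)=\int_0^{T_1}\min\Big(\sqrt{\delta/r},\ \delta d/r\Big)\ud r .
\]
It satisfies $\Omega(\infty)\lesssim\lambda$. Splitting the integral at $r=\delta d^2$ shows that $\Omega(d)\lesssim\delta\ell d$ for $d\ge1$.

\begin{lemma}\label{kernel}
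Let $t\in[t_1,t_1+T_1]$ and $Z_2(t)\le Z^*\le\infty$. If $Z^*$ is finite, assume that $f(s,Z^*,x)\le1$ for $s\le t$ and $x\le1$. Then
\[
f(s,z,x)\le2+C\sigma\,\Omega(Z^*-z)\qquad\text{for } s\le t,\ z\le Z^*,\ x\le1 .
\]
\end{lemma}

\proof
The Dirichlet heat kernel of $x^{-1}\p_z^2$ on $(-\infty,Z^*)$ at time $r$ is
\[
G_x(r;z,z')=\Big(\frac x{4\pi r}\Big)^{1/2}e^{-\vartheta}\Big(1-e^{-xdd'/r}\Big),\qquad \vartheta=\frac{x(z-z')^2}{4r},
\]
where $d=Z^*-z$ and $d'=Z^*-z'$. The last factor is $1$ if $Z^*=\infty$. As $G_x$ is the difference of two Gaussians whose arguments differ by $2d$, we have $G_x\lesssim\min(\sqrt{x/r},\,xd/r)$.

For real $x\in[\delta-\delta/\ell,\delta]$, let $E(x)=\exp(40+40\ell(x-\delta)/\delta)\in[1,e^{40}]$, and define
\[
W(s,z,x)=E(x)\int_{t_1}^s\!\!\int G_x(s-s';z,z')\,\psi(s',z')\ud z'\ud s' .
\]
Then $(\p_s-x^{-1}\p_z^2)W\ge\psi$ and $W\lesssim\sigma\Omega(d)$.

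The first and third factors of $G_x$ are nondecreasing in $x$. Hence
\[
\p_x(EG_x)\ge\Big(\frac{40\ell}\delta-\frac\vartheta x\Big)EG_x .
\]
The right side is negative only if $\vartheta\ge20\ell$, and then $\vartheta e^{-\vartheta}\le e^{-\vartheta/2}\le L^{-10}$. So $\p_x(EG_x)\ge-CL^{-10}(\delta r)^{-1/2}$, and
\[
\p_xW\ge-C\sigma L^{-10}(T_1/\delta)^{1/2}\ge-CL^{-7}\ge-1/T_1 .
\]
It follows that $1+W+(s-t_1)/T_1$, extended by zero for $x<\min I$, is a supersolution of \eqref{tag} for $x\in I$. This proves the bound on $I$.

For $x>\delta$ there is no source. The function $2+C\sigma\Omega(Z^*-z)$ is concave in $z$ and independent of $x$, so it is a supersolution for these sizes. It dominates $f$ at $x=\delta$, at $z=Z^*$ and at $s=t_1$. The maximum principle completes the proof. \qed

\subsection{Discrete system}\label{aB}

We prove Theorem \ref{exist} in the variables of \eqref{sys}, with $\ep$ fixed. For $k\ge2$, let $\mathcal E_k$ be the space of $u$ such that $\cosh(kz)u(\cdot,x)\in C_0(\R)$ for each $x$ and
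\[
\|u\|=\int x^k\sup_z\cosh(kz)|u(z,x)|\ud x<\infty .
\]
The diagonal operator $\mathcal A=x^{-1}\p_z^2-(x-\ep)$ generates a positive $C_0$-semigroup on $\mathcal E_k$. Its component of size $x$ has norm at most $e^{k^2t/x_*-(x-\ep)t}$.

Let $\mathcal Gu=2\int_{y>x}u\ud y$. Since $2\int_{y<x}y^k\ud y\le\frac23x^k(x-\ep)$, the operator $\mathcal G$ is $\mathcal A$-bounded, and
\[
\int_0^{t}\|\mathcal Ge^{s\mathcal A}u\|\ud s\le\tfrac23e^{k^2t/x_*}\|u\| .
\]
The constant is smaller than $1$ for small $t$. By the Miyadera--Voigt theorem \cite[Section III.3]{EN}, these two properties imply that $\mathcal A+\mathcal G$ generates a $C_0$-semigroup. This semigroup is given by the Dyson--Phillips series, so it is positive.

Take $(u,S)\in\mathcal E_k\times C_0(\R)$ as unknown, with $\p_tS=P$ and $v=v_*+(1-v_*)e^{-S}$. The remaining terms are locally Lipschitz, so there is a unique local mild solution. It is nonnegative, because the operator $\ep^{-1}-v\nabla^-$ is positive when $0\le v\le1$. Then $v$ stays in $[v_*,1]$, the norm of $u$ grows at most exponentially, and the solution is global. By uniqueness it does not depend on $k$. Each component solves a scalar heat equation with a continuous source, which justifies \eqref{weak}.

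\end{document}
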